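\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\bE}{\bar{\mathbb E}}
\newcommand{\bP}{\bar{\mathbb P}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\w}{\wedge}
\newcommand{\iy}{\infty}
\newcommand{\stat}{{\rm stat}}

\begin{document}

\title[Sharp hydrodynamic approximation for load balancing]
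{Sharp time-uniform hydrodynamic approximation for randomized load balancing in heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K25, 90B22, 60K35, 35K20}
\keywords{Randomized load balancing, hydrodynamic limit, rate of convergence,
interchange of limits, general service times}

\begin{abstract}
We study $n$ parallel queues in heavy traffic, where a small fraction of the jobs join
the shortest of $\ell$ sampled queues and the service requirement $Z$ is only assumed
to have finite variance. For the heavy traffic parameter $\eps=n^{-1/2}$, Atar and
Wolansky proved that the empirical measure of the rescaled queue lengths converges,
on bounded time intervals, to the solution of a parabolic PDE. We bound the expected
Wasserstein error by a constant times $n^{-1/2}+\E[Z^2\min(1,\eps Z)]$, plus the error
in the data, when the limiting initial law has seven moments. No relation between
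$n$ and $\eps$ is needed, and under the stability condition the bound is uniform over
all times.

We further show that the same expression is the exact order of the error in steady
state, for every service distribution of finite variance. In particular, the
many-server and long-time limits commute. When $\eps=n^{-1/2}$, the steady state error is
$O(n^{-1/2})$ if and only if $Z$ has a finite third moment.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a system of $n$ parallel servers with Poisson arrivals
and general service times, in which only a small part of the traffic is load balanced.
A job in this part samples $\ell\ge2$ queues and joins the shortest, a rule known as
JSQ($\ell$). The other jobs are routed without regard to the state.
The scaling is governed by a small parameter $\eps$. Each server works at a rate of about
$\la\eps^{-2}$, the state independent stream it receives falls short of this rate by about
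$c_1\eps^{-1}$, and the load balancing stream has a total rate of about $bn\eps^{-1}$.
The load is then close to $1+\rho\eps$, where $\rho=(b-c_1)/\la$.
We write $Z$ for a service time normalized to have mean one, and assume $\E Z^2<\iy$.

Let $\xi^n_t$ be the empirical measure of the queue lengths at time $t$, each multiplied
by $\eps$. Atar and Wolansky \cite{AW} proved that, for $\eps=n^{-1/2}$, the process
$\xi^n$ converges to a deterministic path $\xi$. Its tail function $v(x,t)=\xi_t(x,\iy)$ solves
\begin{equation}\label{pde}
\begin{cases}
v_t+F(v)_x=av_{xx}, & x,t>0,\\
v(0,t)=1, & t>0,\\
v(\cdot,0)=\xi_0(\cdot,\iy),
\end{cases}
\qquad F(z)=bz^\ell-c_1z,\qquad a=\frac{\la}{2}\E Z^2.
\end{equation}
For $\rho<0$ they also found the stationary solution $\xi_\stat$. Its tail function
satisfies $av_\stat'=F(v_\stat)$ and equals
\begin{equation}\label{stat}
v_\stat(x)=\Big[\Big(1-\frac b{c_1}\Big)e^{c_1(\ell-1)x/a}+\frac b{c_1}\Big]^{-1/(\ell-1)}.
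\end{equation}
Their theorem is proved by compactness. It gives no rate and concerns bounded time
intervals. Two questions are left open there: whether $\xi_t\to\xi_\stat$, and whether
the limits in $n$ and $t$ can be interchanged.

Our first main result (Theorem \ref{th1}) makes the hydrodynamic limit quantitative and
extends it to the whole time axis. Let $\W$ be the Wasserstein distance of order one, and let
\[
\Lambda(\eps)=\E[Z^2(1\w\eps Z)],
\]
which tends to zero with $\eps$. If $\rho<0$ and $\xi_0$ has a finite seventh moment, then
\begin{equation}\label{intro1}
\sup_{t\ge0}\E\,\W(\xi^n_t,\xi_t)\le C\big(n^{-1/2}+\Lambda(\eps)+\text{error in the data}\big).
\end{equation}
The last term accounts for the initial condition and the rates, and $\eps$ may tend
to zero at any speed. If $\xi_0$ has only a second moment, as in \cite{AW}, the convergence is
still uniform in time, and we obtain it with a slower rate. For $\rho\ge0$ these bounds
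hold on bounded intervals.

Our second main result (Theorem \ref{th2}) shows that \eqref{intro1} cannot be improved,
whatever the service distribution. Let $\xi^n_\iy$ be the empirical measure in
steady state. If the normalized rates are within $O(\eps)$ of their limits, then
\begin{equation}\label{intro2}
c\big(n^{-1/2}+\Lambda(\eps)\big)\le\E\,\W(\xi^n_\iy,\xi_\stat)
\le C\big(n^{-1/2}+\Lambda(\eps)\big).
\end{equation}
Together with the convergence $\xi_t\to\xi_\stat$ (Proposition \ref{prop1}), these results
answer both questions affirmatively.

\subsection{Motivation and related work}
\

{\it Motivation: Steady state under general service.}
Formula \eqref{stat} is the explicit prediction of the model, and using it for a system
that has run for a long time requires a limit theorem for the invariant law.
Such theorems are scarce for FCFS queues with nonexponential service. When all jobs use
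JSQ($\ell$) and the load is fixed, Bramson, Lu and Prabhakar \cite{BLP} proved asymptotic
independence in equilibrium for decreasing hazard rates, and for general distributions
at small load. Our regime is different, and in it a finite variance suffices.

{\it Related asymptotic settings.}
The closest work is \cite{AW}. We know of no earlier rate, time-uniform limit or steady state
limit for its model. Thin load balancing streams were introduced in \cite{BBE}, where a
diffusion limit and an interchange of limits are proved for a fixed number of exponential
servers; see \cite{AI} for the diffusion limit under general service.
In \cite{BBL} the number of exponential servers grows, the balancing stream is much
thinner than here, and the limit is an infinite Atlas model.
Recent steady state limits with exponential service requirements concern policies that give
priority to idle servers \cite{You} and JSQ($\ell$) at load $1-1/n$ \cite{Kal}.
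Rates for the mean field approximation of JSQ(2) with exponential service appear in \cite{Ying}.

{\it Error bounds under general service.}
Correcting a test function by a term that depends on the residual service time, so that
its jumps have mean zero, is a known idea. The linear correction underlies the
Daley--Miyazawa representation \cite{DM} used in \cite{AW}, as well as the steady state
error bounds for systems of fixed size in \cite{BS,Bra}. The exponential correction, which we
use for the lower bound, comes from the approach of \cite{BDM}.
For the upper bound we carry the correction to third order and truncate it at a time dependent level.
The functional $\Lambda$ is familiar from Berry--Esseen bounds for summands with only
two moments \cite[Ch.~V]{Pet}.

{\it Rank-based diffusions and conservation laws.}
For Brownian particles on $\R$ with rank dependent drift, the rate $n^{-1/2}$ on bounded
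time intervals is known; see \cite{BJ} and its references. Our comparison of two mild
equations follows that literature. The long time behavior of such systems is studied in \cite{JM}.
The $L^1$ stability of stationary solutions of viscous conservation laws on a half line
is a classical topic \cite{FS}, and Proposition \ref{prop1} is of this type.
The work here lies in the estimates on the queueing system.

\subsection{Notation}
Let $\R_+=[0,\iy)$, $[n]=\{1,\ldots,n\}$ and $\lan f,\nu\ran=\int f\,d\nu$.
Integrals in $dx$ or $dy$ without limits are over $\R_+$.
For probability measures on $\R_+$,
\[
\W(\nu,\nu')=\int|\nu(x,\iy)-\nu'(x,\iy)|\,dx
=\sup\{\lan f,\nu-\nu'\ran: f\text{ is $1$-Lipschitz}\}.
\]
Primes and $\partial^j$ denote derivatives in the first variable, and
$Df(x)=\eps^{-1}(f(x+\eps)-f(x))$.
We write $\bE$ and $\bP$ when the queue index is averaged as well, as in
$\bE f(X(t))=n^{-1}\sum_i\E f(X_i(t))$.
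Positive constants $c,C$ may change from line to line. They may depend on $\ell,\la,b,c_1$,
the law of $Z$, the measure $\xi_0$ and, when $\rho\ge0$, the time horizon. They do not depend
on $n$ or on the initial state of the queues.

\subsection{Paper organization}
The model and results are in \S\ref{sec2}, followed by a discussion and an outline of the proof.
\S\ref{sec3} collects estimates on the PDE, the martingales we use, and bounds on individual
queues and on tails. In \S\ref{sec4} we estimate the error made in one unit of time, sum these
errors, and prove the main results.

\section{Load balancing in heavy traffic}\label{sec2}

\subsection{The load balancing model}

\subsubsection{Arrivals and routing}
Queue $i\in[n]$ has a dedicated Poisson stream of rate $\la^n$. The load balancing stream is
Poisson of rate $\la^n_0$. Each of its jobs draws a uniformly random $\ell$-element subset of
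$[n]$ and joins the shortest queue in it, with ties going to the smallest index.
Servers are FCFS and nonidling.

\subsubsection{Service times and the state}
Let $Z>0$ satisfy $\E Z=1$ and $\E Z^2<\iy$. On entering service, a job draws an independent
copy of $Z$, its {\it requirement}, which is processed at speed $\mu^n$.
The streams, samples, requirements and initial state are mutually independent.

Let $\eps=\eps_n\in(0,1]$ be any sequence tending to zero. Let $X_i(t)$ be $\eps$ times the
number of jobs at server $i$. Let $R_i(t)$ be the remaining requirement of the job in service, with
$R_i(t)=0$ if there is none. Then $(X_i,R_i)_{i\in[n]}$ is a right-continuous Markov process.
Let $\calF_t$ be generated by this process, the arrivals and the samples up to time $t$. Set
\[
\xi^n_t=\frac1n\sum_i\delta_{X_i(t)},\qquad V(x,t)=\xi^n_t(x,\iy).
\]

\subsubsection{Scaling}
Put $\bar\mu^n=\eps^2\mu^n$, $c^n=\eps(\mu^n-\la^n)$ and $b^n=\eps\la^n_0/n$.
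We assume that, for some $\la,b>0$ and $c_1\in\R$,
\[
\kappa^n:=|\bar\mu^n-\la|+|c^n-c_1|+|b^n-b|\to0 .
\]
Recall that $\rho=(b-c_1)/\la$. Let $\T=\R_+$ if $\rho<0$. Otherwise let $\T=[0,T]$ for a fixed $T<\iy$.

\subsubsection{The initial condition}
Fix a probability measure $\xi_0$ on $\R_+$ with a finite second moment. The initial state is
arbitrary, subject to
\[
\iota^n:=\E\,\W(\xi^n_0,\xi_0)+\eps\,\bE R(0)<\iy .
\]
The setting of \cite{AW} is the case $\eps=n^{-1/2}$. There $\xi^n_0\to\xi_0$ and
$\eps R_i(0)\to0$ in probability, the latter uniformly in $i$, while $X_i(0)$ and $\eps R_i(0)$ are
bounded in $L^2$. Hence $\iota^n\to0$ in that setting.

\subsection{Main results}

We take the following facts about \eqref{pde} from \cite[\S\S1 and 2.2]{AW}.
For every initial law $\xi_0$ with a finite second moment, there is a unique weak solution
$v\in L^\iy_{\rm loc}(\R_+;L^1\cap L^\iy)$. It is smooth on $\R_+\times(0,\iy)$, and $v(\cdot,t)$ is
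the tail function of the law $\xi_t$ of the reflected diffusion
\begin{equation}\label{sde}
Y(t)=Y(0)+\int_0^tF'(v(Y(s),s))\,ds+\sqrt{2a}\,B(t)+\Gamma(t),\qquad Y(0)\sim\xi_0 .
\end{equation}
Here $B$ is a standard Brownian motion independent of $Y(0)$, and $\Gamma$ is the reflection term at
$0$. If $\rho<0$, then \eqref{stat} is a time independent solution.

\begin{proposition}\label{prop1}
If $\rho<0$, then $\W(\xi_t,\xi_\stat)\le C/(1+t)$. If in addition $\xi_0$ has an exponential
moment, then $\W(\xi_t,\xi_\stat)\le Ce^{-ct}$.
\end{proposition}

In the next two theorems $n\ge n_0$, where $n_0$ does not depend on the initial state.

\begin{theorem}\label{th1}
Let $\Delta=n^{-1/2}+\Lambda(\eps)+\kappa^n+\iota^n$. Then
\[
\sup_{t\in\T}\E\,\W(\xi^n_t,\xi_t)\le C(\Delta^{1/5}+\Delta).
\]
If $\xi_0$ has a finite seventh moment, then
\[
\sup_{t\in\T}\E\,\W(\xi^n_t,\xi_t)\le C\Delta .
\]
\end{theorem}

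\begin{theorem}\label{th2}
Let $\rho<0$.

\noindent i. The $n$-th system has a unique invariant law, to which it converges in total variation
from every initial state. The empirical measure $\xi^n_\iy$ under this law satisfies
\[
\E\,\W(\xi^n_\iy,\xi_\stat)\le C\big(n^{-1/2}+\Lambda(\eps)+\kappa^n\big).
\]
ii. If $\kappa^n\le C_0\eps$ for all $n$, then, with $c$ depending also on $C_0$,
\[
\E\,\W(\xi^n_\iy,\xi_\stat)\ge c\big(n^{-1/2}+\Lambda(\eps)\big).
\]
\end{theorem}

\subsection{Discussion}

Suppose that $\rho<0$ and $\iota^n\to0$. By the three results, both iterated limits of $\xi^n_t$
equal $\xi_\stat$, and so does the limit along any sequence $t_n\to\iy$.
This needs nothing beyond the assumptions of \cite{AW}.
Propagation of chaos is also uniform in time. Given the state, the values of $X_i(t)$ at $k$
independent uniform indices have law $(\xi^n_t)^{\otimes k}$. Their unconditional law is therefore within
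$k\,\E\,\W(\xi^n_t,\xi_t)$ of $\xi_t^{\otimes k}$ in the Wasserstein distance for the $\ell^1$ norm,
and likewise in steady state.

Now take $\eps=n^{-1/2}$ and the rates
\[
\la^n=\la n+\hat\la n^{1/2}+O(1),\qquad \mu^n=\la n+\hat\mu n^{1/2}+O(1),\qquad
\la^n_0=bn^{3/2}+O(n).
\]
Then $\kappa^n=O(\eps)$, and the steady state error has the exact order $\Lambda(n^{-1/2})$.
Since $\Lambda(\eps)/\eps\uparrow\E Z^3$ as $\eps\downarrow0$, the error is $O(n^{-1/2})$ precisely when
$\E Z^3<\iy$. In that case the stationary mean number of jobs per server is
$n^{1/2}\int v_\stat\,dx+O(1)$. If $\PP(Z>z)\asymp z^{-r}$, the order is $n^{-(r-2)/2}$ for $2<r<3$
and $n^{-1/2}\log n$ for $r=3$. Thus two moments of $Z$ determine the limit, while its tail
determines the speed of convergence.

The supremum over $t\ge0$ cannot be moved inside the expectation, because the system empties
infinitely often. We do not claim that the seventh moment or the exponent $1/5$ is optimal.

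\subsection{Outline of the proof}

Over a time interval of length one, we compare $V$ with the solution of \eqref{pde} restarted
from $V$, by testing both against a backward heat kernel. Departures need not have an intensity, so
the test function is corrected by terms that depend on the residual requirement.
A second order correction would leave an error $\eps/\tau$ at time to go $\tau$, and hence an extra
logarithm. After a third order correction, this error has a deterministic coefficient and can be
estimated through the regularity of the PDE. Truncating the residual at $\sqrt\tau/\eps$ makes two
moments sufficient and produces $\Lambda(\eps)$.

The errors of successive intervals are then added. When $\rho<0$, an error made at position $x$ is
carried to the boundary and absorbed in a time of order $1+x$. Accordingly, the error made $k$ time
units ago is measured with a weight of order $1\w(1+x)^2/k^2$. The stationary queue length may have
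no second moment, so we do this only below a level $L$ and use a Lyapunov estimate above it.
The lower bound uses a single exponential test function.

\section{Preliminaries}\label{sec3}

From now on $n$ is large, and we drop the superscript from $\mu^n$, $\bar\mu^n$ and $\kappa^n$. Note that
$\mu\asymp\eps^{-2}$ and $\eps\le C\Lambda(\eps)$. We set $p=7$ if $\xi_0$ has a finite seventh moment, and
$p=2$ otherwise. If $\rho<0$, put $\gamma=(c_1-b)/2$, so that $F(z)\le-2\gamma z$ on $[0,1]$.

Write the arrival intensity of queue $i$ as $\mu+\eps^{-1}\beta_i(t)$. A given queue is sampled with
probability $\ell/n$, so $|\beta_i|\le C$. A load balanced job joins a queue with $X_i>x$ exactly when
its whole sample consists of such queues. Hence
\[
\frac1n\sum_i\beta_i1_{\{X_i>x\}}=F^n(V(x)),\qquad
F^n\Big(\frac kn\Big):=b^n\prod_{j=0}^{\ell-1}\frac{(k-j)^+}{n-j}-c^n\frac kn .
\]
Consequently, for $\phi\in C^2$ with $\phi'(0)=0$,
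\begin{equation}\label{flux}
\frac1n\sum_i\beta_i\phi'(X_i)=\int\phi''F^n(V)\,dx .
\end{equation}
With $z=k/n$, the first factor of the product is $z$ and the others lie in $[z-\ell/n,z]$. Thus
\begin{equation}\label{Fn}
|F^n(z)-F(z)|\le C(\kappa+n^{-1})z,\qquad\text{and}\qquad F^n(z)\le-\gamma z\ \text{ if }\rho<0 .
\end{equation}

\subsection{PDE estimates}

In this subsection the initial law is any law with a finite second moment, and constants do not
depend on it. Let $\phi(x,s)$ be smooth with bounded derivatives and $\phi'(0,s)=0$. It\^o's formula
for \eqref{sde} and an integration by parts give
\begin{equation}\label{weak}
\frac d{ds}\lan\phi,\xi_s\ran=\lan\partial_s\phi+a\phi'',\xi_s\ran+\int\phi''F(v)\,dx .
\end{equation}
Since the drift is bounded and the Skorohod map is Lipschitz,
\begin{equation}\label{move}
\E\Big[\exp\Big(6\sup_{s\le1}|Y(s)-Y(0)|\Big)\,\Big|\,Y(0)\Big]\le C .
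\end{equation}

For $y\ge0$ and $\tau>0$ let
\[
\phi^y_\tau(x)=\PP\big(|x+\sqrt{2a}\,B(\tau)|>y\big),\qquad q_\tau(x)=\tau^{-1/2}e^{-x^2/(8a\tau)} .
\]
The function $\phi^y_\tau$ is even and solves $\partial_\tau\phi=a\phi''$. Its derivative is the
difference of the $N(0,2a\tau)$ densities at $x-y$ and $x+y$. So for $x,y\ge0$, $|x'-x|\le3\sqrt\tau$ and
$1\le j\le5$,
\begin{equation}\label{ker}
|\partial^j\phi^y_\tau(x')|\le C\tau^{(1-j)/2}q_\tau(x-y),\qquad
|\phi^y_\tau(x)-1_{\{x>y\}}|\le C\tau^{1/2}q_\tau(x-y).
\end{equation}
If $w>0$, $\log w$ is $6$-Lipschitz and $\tau\le3$, then
\begin{equation}\label{conv}
\int w(y)q_\tau(x-y)\,dy\le Cw(x),\qquad \int w(y)q_\tau(x-y)^2dy\le C\tau^{-1/2}w(x).
\end{equation}

\begin{lemma}\label{lem-reg}
Let $w$ be as above and nondecreasing. For $0<\tau\le2$ and $0<u\le1$,
\[
\int w(y)\,|\lan\partial^3\phi^y_\tau,\xi_u\ran|\,dy\le C(\tau u)^{-1/2}\lan w,\xi_0\ran .
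\]
\end{lemma}

\begin{proof}
Let $U(s)=s\max_{[0,1]}|F'|-\sqrt{2a}B(s)$ and $\Gamma^0(s)=\sup_{[0,s]}U$, which is the reflection term of
the path $-U$. The input path of \eqref{sde} exceeds $-U$ by a nonnegative nondecreasing function.
By monotonicity of the Skorohod map, $d\Gamma\le d\Gamma^0$. The Kac--Spitzer formula
$\E\Gamma^0(u)=\int_0^us^{-1}\E U(s)^+ds$ then gives $d\,\E\Gamma(s)\le Cs^{-1/2}ds$ on $(0,1]$.
By It\^o's formula,
\[
\lan\partial^3\phi^y_\tau,\xi_u\ran=\lan\partial^3\phi^y_{\tau+u},\xi_0\ran
+\E\int_0^u\partial^4\phi^y_{\tau+u-s}(Y(s))\,\big[F'(v(Y(s),s))\,ds+d\Gamma(s)\big].
\]
We have $\E w(Y(s))\le C\lan w,\xi_0\ran$ by \eqref{move}, and $w(0)\le\lan w,\xi_0\ran$.
By \eqref{ker} and \eqref{conv}, the integral in the lemma is at most $C\lan w,\xi_0\ran$ times
\[
\frac1{\tau+u}+\int_0^u(\tau+u-s)^{-3/2}s^{-1/2}ds=\frac{1+2\sqrt{u/\tau}}{\tau+u}\le\frac3{\sqrt{\tau u}} .
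\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-stab}
Let $v,\tilde v$ be two solutions as above, started at or before time $t_0$. Let
$J=\int_0^1F'((1-\theta)v+\theta\tilde v)\,d\theta$.

\noindent i. If $\zeta\ge0$ is smooth and $\zeta,\zeta_s,\zeta_x,\zeta_{xx}$ are bounded, then for $t>t_0$,
\[
\Big[\int|\tilde v-v|\,\zeta\,dx\Big]_{s=t_0}^{s=t}
\le\int_{t_0}^t\!\int|\tilde v-v|\,(\zeta_s+a\zeta_{xx}+J\zeta_x)\,dx\,ds .
\]
ii. Suppose that $\rho<0$ and $v(x,s)\le C_1/x$ for all $x,s$. There is a smooth function
$h(x,u)\in(0,1]$, depending on $C_1$ but not otherwise on $v$ or $\tilde v$, such that
$h(x,u)\le Ce^{Cx-cu}$ and, for all $x,s,u$,
\begin{equation}\label{h}
\begin{gathered}
ah_{xx}+J(x,s)h_x\le h_u,\qquad |h_u|+|h_x|+|h_{xx}|\le Ch,\\
h(x,0)\ge\tfrac12,\qquad h(x,u)\le C\Big(1\w\frac{(1+x)^2}{(1+u)^2}\Big).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
i. This is Kato's inequality. The difference $f=\tilde v-v$ satisfies $f_s+(Jf)_x=af_{xx}$ and vanishes
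at $x=0$. For $\eta(f)=(f^2+\sigma^2)^{1/2}-\sigma$, convexity gives
\[
\eta(f)_s\le a\,\eta(f)_{xx}-(J\eta(f))_x-J_x\,(f\eta'(f)-\eta(f)),\qquad 0\le f\eta'(f)-\eta(f)\le\sigma .
\]
Both $\eta(f)$ and $\eta(f)_x$ vanish at $x=0$. Assume first that $\zeta$ has bounded support. Integrate
against $\zeta$ over $\R_+\times[t_1,t]$, let $\sigma\downarrow0$, and then let $t_1\downarrow t_0$.
The restriction on the support is removed by a cutoff, since $f$ is bounded in $L^1$ on $[t_0,t]$.

ii. We have $\int_0^1F'(\theta\tilde v)\,d\theta\le-2\gamma$, so $J\le-2\gamma+Cv$. Hence $J\le-\gamma$ for
$x\ge x_0$, where $x_0$ depends on $C_1$. Let $ap_1=\gamma/2$, $ap_2=1+\max_{[0,1]}|F'|$ and
$\psi(x)=e^{p_1x}+A(1-e^{-p_2x})$. Then
\[
a\psi''+J\psi'\le p_1(\gamma/2+J)e^{p_1x}-Ap_2e^{-p_2x}\le-\tfrac12p_1\gamma e^{p_1x}\le-p_3\psi
\]
for some $p_3>0$. The middle inequality is clear for $x\ge x_0$, and holds on $[0,x_0]$ once $A$ is large.
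Take $h=G(e^{-p_3u}\psi(x))$ with $G(z)=z/(1+z)$. As $G$ is increasing and concave, the first inequality
in \eqref{h} follows. The next two follow from $\psi\ge1$, $|\psi'|+|\psi''|\le C\psi$ and
$zG'+z^2|G''|\le3G$. Finally, $h\le1\w(1+A)e^{p_1x-p_3u}$. This gives the last inequality, on separating
the cases $p_1x\le p_3u/2$ and $p_1x>p_3u/2$.
\end{proof}

\subsection{Martingale toolbox}

Say that $\Phi(x,r,s)$ {\it matches} $\phi(x,s)$ if $\Phi(0,0,s)=\phi(0,s)$ and, for
$x\in\{\eps,2\eps,\ldots\}$,
\begin{equation}\label{match}
\Phi(x,0,s)=\phi(x-\eps,s),\qquad \E\,\Phi(x,Z,s)=\phi(x,s).
\end{equation}
For such a function let
\[
\calL_i\Phi=
\begin{cases}
\partial_s\Phi-\mu\,\partial_r\Phi+(\eps\mu+\beta_i)D\Phi, & x>0,\\
\partial_s\phi(0,s)+(\eps\mu+\beta_i)D\phi(0,s), & x=0 .
\end{cases}
\]
Every $\Phi$ used below has the following properties, for fixed $n$ and on a bounded time interval.
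It is continuous in $(r,s)$, and $\calL_i\Phi$ is bounded. The process $\Phi_i(s)=\Phi(X_i(s),R_i(s),s)$ is
absolutely continuous between jumps, where it obeys the chain rule a.e. Its jumps are $O(1+Z)$, with $Z$
the requirement drawn at the jump, if any.

\begin{lemma}\label{lem-mart}
The processes $M_i(t)=\Phi_i(t)-\Phi_i(t_0)-\int_{t_0}^t\calL_i\Phi(X_i(s),R_i(s),s)\,ds$ are orthogonal
square integrable martingales, and $\E M_i(t)^2=\E\sum_{t_0<s\le t}(\Phi_i(s)-\Phi_i(s-))^2$.
\end{lemma}

\begin{proof}
Just before a departure from level $x$, the value of $\Phi_i$ is $\phi(x-\eps,s)$. Just after it, the value is
$\Phi(x-\eps,Z,s)$ with $Z$ independent of the past, or $\phi(0,s)$ if $x=\eps$. By \eqref{match}, the jump has
conditional mean zero. An arrival changes $\Phi_i$ by $\eps D\Phi$ if $x>0$, and by $\eps D\phi(0,s)$ on average
if $x=0$. Thus $M_i$ is the sum of the departure jumps and the compensated arrival jumps. The number of
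jumps has finite mean and $\E Z^2<\iy$, so $M_i$ is a square integrable martingale with the stated variance.
Almost surely, two queues jump together only at simultaneous departures. Their jumps are then conditionally
independent and centered, which gives orthogonality.
\end{proof}

Let $\chi_0=1$, and let $\chi_1(r),\ldots,\chi_d(r)$ vanish at $r=0$ and satisfy $\E\chi_1(Z)=1$ and
$\E\chi_j(Z)=0$ for $j\ge2$. They may depend on $s$. Then
\begin{equation}\label{Phi}
\Phi(x,r,s)=\sum_{j=0}^d\eps^j\chi_j(r)D^j\phi(x-\eps,s)\quad(x>0),\qquad\Phi(0,0,s)=\phi(0,s),
\end{equation}
matches $\phi$. With $\chi_{d+1}=0$, one has for $x>0$
\begin{equation}\label{gen}
\calL_i\Phi=\partial_s\Phi+\beta_iD\Phi
+\mu\sum_{j=1}^{d+1}\eps^j(\chi_{j-1}-\chi_j')(r)\,D^j\phi(x-\eps,s).
\end{equation}

\subsection{Uniform estimates on individual queues}

Call $\om:\R_+\to\R_+$ a {\it weight} if it is nondecreasing and $\om(\theta x)\le\theta^7\om(x)$ for
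$\theta\ge1$. A weight satisfies $\om(x+y)\le2^7(\om(x)+\om(y))$.
Let $I_i(s)$ be the indicator that, at time $s$, server $i$ is busy with a job that entered service after
time $0$. Let $N_i$ count the arrivals and departures at queue $i$.

\begin{lemma}\label{lem-ind}
Let $\om$ be a weight, $f\ge0$ a nondecreasing function, and $s_j=(s-j/\mu)^+$. With $C$ independent of
$\om,f,s$ and $i$,
\begin{align}
\E[\om(X_i(s))f(R_i(s))I_i(s)]
&\le C\sum_{j=1}^{\lceil\mu s\rceil}\E[f(Z);Z>j-1]\,\big(\E\om(X_i(s_j))+\om(\eps j)\big),\label{dec}\\
\E\int_{(s,s+1/\mu]}\om(X_i(u-))\,dN_i(u)&\le C\big(\E\om(X_i(s))+\om(\eps)\big),\label{count}\\
\PP(X_i(s)=0)&\le C\eps(1+s^{-1/2}).\label{idle}
\end{align}
\end{lemma}

\begin{proof}
Fix $j$. Let $P$ be the number of jobs arriving in $(s_j,s]$ that are dedicated to $i$ or have $i$ in their
sample. It is Poisson with mean at most $Cj$, and $X_i\le X_i(s_j)+\eps P$ on $[s_j,s]$. Moreover,
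\[
\E\om(\eps P)\le\om(\eps j)\,\E(1\vee P/j)^7\le C\om(\eps j).
\]
Let $Z_1,Z_2,\ldots$ be the requirements drawn by server $i$ after $s_j$. This sequence, $P$ and $\calF_{s_j}$
are independent. Let $\Omega_k=\{Z_1+\cdots+Z_{k-1}\le1\}$, and note that $\sum_{k\ge1}\PP(\Omega_k)<\iy$.
Suppose the job in service at $s$ entered service during $(s_j,s_{j-1}]$ and has requirement $Z_k$.
Then $\Omega_k$ holds, $Z_k>j-1$ and $R_i(s)\le Z_k$. So this case contributes to the left side of \eqref{dec} at most
\[
\E\om(X_i(s_j)+\eps P)\sum_k\PP(\Omega_k)\,\E[f(Z);Z>j-1].
\]
Summing over $j$ proves \eqref{dec}. For \eqref{count}, define $P$ and $\Omega_k$ in the same way for the
interval $(s,s+1/\mu]$. The integral is at most $(P+\sum_k1_{\Omega_k})\,\om(X_i(s)+\eps P)$, and the claim follows
by independence.

For \eqref{idle}, we may attach requirements to jobs on arrival, which does not change the law of the state.
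The workload of queue $i$ then dominates that of an initially empty M/G/1 queue fed by the dedicated stream alone.
The latter workload is stochastically increasing in time, so the probability $\pi(s)$ that it vanishes is
nonincreasing. Let $S(u)$ be the total service time brought by this stream up to time $u$. Then $s\pi(s)$ is at most
the expected idle time in $[0,s]$, and by Doob's inequality
\[
s\pi(s)\le\E\sup_{u\le s}(u-S(u))\le|1-\la^n/\mu|\,s+2\mu^{-1}(\la^ns\,\E Z^2)^{1/2}\le C\eps(s+s^{1/2}).
\qedhere
\]
\end{proof}

Taking $\om=1$ and $f(r)=r$ in \eqref{dec} gives
\begin{equation}\label{ER}
\sup_{s\ge0}\bE R(s)\le\bE R(0)+C .
\end{equation}

\subsection{Tails of the empirical process}

\begin{lemma}\label{lem-tail}
For $L\ge1$ and $t\in\T$,
\[
\bE(X(t)-L)^+\le C(L^{1-p}+\Delta),\qquad \lan(x-L)^+,\xi_t\ran\le CL^{1-p}.
\]
\end{lemma}

\begin{proof}
Suppose first that $\rho<0$. Let
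\[
g(u)=\frac{u^7}{1+u^7},\qquad H_\theta(x)=\int_0^xg(y/\theta)\,dy,\qquad
\theta=\theta(s)=L+\frac\gamma6(t-s),\qquad\phi(x,s)=H_\theta(x).
\]
The function $H_\theta$ is convex, $1$-Lipschitz and decreasing in $\theta$, and
$\frac12(x-L)^+\le H_L(x)\le x^pL^{1-p}$. Elementary estimates give $\int_0^uzg'(z)\,dz\le3g(u)$ and
$(u+u^2)g'(u)\le14g(u)$. Hence
\[
\partial_s\phi\le\frac\gamma2g(x/\theta),\qquad |\phi''|+|\partial_s\phi'|\le Cx^{-1}g(x/\theta).
\]
Let $A\ge2$, to be chosen; only constants written $C_A$ depend on it. Separating $x\ge A$ from $x<A$ shows that,
within distance $\eps$ of $x$, $|\phi''|+|\partial_s\phi'|$ is at most $C\om_s(x)$, where $\om_s$ is the weight
\[
\om_s(x)=A^{-1}g(x/\theta)+A^6\theta^{-7}.
\]

Use \eqref{Phi} with $d=1$ and $\chi_1(r)=\bar r/\E\bar Z$, where the bar denotes truncation at $A/\eps$.
Then $\chi_1\le C\bar r$ and $1-\chi_1'\le\eps\bar r/A$ a.e., while $0\le D\phi(x-\eps,s)\le g(x/\theta)$.
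So \eqref{gen} gives
\begin{equation}\label{lyap}
\calL_i\Phi\le(\beta_i+\gamma/2)\,g(x/\theta)+C(1+\bar r)\,\om_s(x).
\end{equation}
This also holds at $x=0$, where $\calL_i\Phi\le C\theta^{-7}$. By \eqref{flux}, \eqref{Fn} and $\phi''\ge0$, we have
$\sum_i\beta_ig(X_i/\theta)\le-\gamma\sum_ig(X_i/\theta)$. Put
\[
G(t)=\int_0^t\bE\,g\Big(\frac{X(s)}{L+\gamma(t-s)/6}\Big)ds,\qquad G^*(t)=\sup_{t'\le t}G(t')\le t .
\]
At time $0$, $\bE\Phi(0)\le\bE H_L(X(0))+C\eps\bE R(0)\le C(L^{1-p}+\Delta)$. Thus Lemma \ref{lem-mart} yields
\begin{equation}\label{lyap2}
\bE\Phi(t)+\frac\gamma2G(t)\le C_A(L^{1-p}+\Delta)+\frac CAG(t)+C\int_0^t\bE[\bar R(s)\,\om_s(X(s))]\,ds .
\end{equation}

Consider the last integral. A job in service at time $0$ stays for a time $R_i(0)/\mu$, during which the integrand is
at most $C_A/\eps$. These jobs contribute at most $C_A\eps\bE R(0)$. For the other jobs we use \eqref{dec} with
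$f(r)=\bar r$. Shifting time by $j/\mu$ in the first integral below, we have for $(j-1)/\mu\le t$
\[
\int_{(j-1)/\mu}^t\bE\,g\Big(\frac{X(s_j)}{\theta(s)}\Big)ds\le G^*(t)+\frac1\mu,\qquad
\int_0^tg\Big(\frac{\eps j}{\theta(s)}\Big)ds\le C\eps j,\qquad\int_0^t\theta^{-7}ds\le CL^{-6}.
\]
Also,
\[
\sum_j\E[\bar Z;Z>j-1]\le\E[Z(1+Z)],\qquad
\sum_j\eps j\,\E[\bar Z;Z>j-1]\le\eps\E[\bar Z(1+Z)^2]\le C_A\Lambda(\eps).
\]
Hence the right side of \eqref{lyap2} is at most $C_A(L^{1-p}+\Delta)+CA^{-1}G^*(t)$, for every $t$.
Choose $A$ so that $C/A\le\gamma/4$. Since $\Phi\ge0$, we obtain first $G^*(t)\le C(L^{1-p}+\Delta)$, and then the same bound for
$\bE\Phi(t)$. As $\Phi_i(t)\ge H_L(X_i(t))-\eps$, the first claim follows.
For the second, \eqref{weak} and the same bounds on $\phi$ give $\frac d{ds}\lan\phi,\xi_s\ran\le C_A\theta^{-7}$ for large $A$.
Thus $\lan H_L,\xi_t\ran\le\lan H_L,\xi_0\ran+CL^{-6}$.

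If $\rho\ge0$, take $\gamma=1$ and multiply $\phi$, $\Phi$ and the integrand of $G$ by $e^{-\varsigma s}$.
Since $H_\theta(x)\ge xg(x/\theta)/8$, we have $g(x/\theta)\le8H_\theta(x)+\theta^{-7}$. Also, before the multiplication,
$\Phi\ge H_\theta(x)-\eps g(x/\theta)$. For a large constant $\varsigma$, the new term $-\varsigma\Phi$ in \eqref{lyap} is therefore at
most $-(|\beta_i|+1)g(x/\theta)+C\theta^{-7}$. This replaces the use of \eqref{Fn}, and $-\varsigma\phi$ does the same in \eqref{weak}.
The time shift remains valid because $e^{-\varsigma s}$ decreases. Both claims follow with an extra factor $e^{\varsigma T}$.
\end{proof}

\section{Proof}\label{sec4}

\subsection{A corrected test function}

Fix $t_0<t\le t_0+1$, $y\ge0$ and a number $K_0\in[1,1/\eps]$. Until $K_0$ is chosen, constants do not depend on it.
For $s\in[t_0,t]$ let
\[
\tau=t-s+\eps^2K_0^2,\qquad K=\sqrt\tau/\eps\in[K_0,2/\eps],\qquad\phi(x,s)=\phi^y_\tau(x),\qquad q=q_\tau(x-y).
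\]
Then $\partial_s\phi=-a\phi''$ and $ds=-2\eps^2K\,dK$. Put $\bar r=r\w K$ and $m_j=\E(Z\w K)^j$, and define
\begin{gather*}
\al_2=\frac{m_2}4+\frac a{2\bar\mu},\qquad\al_3=\frac{m_3}6-\al_2m_2,\\
\chi_1=\frac{\bar r}{m_1},\qquad\chi_2=\frac{\bar r^2-m_2\chi_1}2,\qquad\chi_3=\frac{\bar r^3}6-\al_2\bar r^2-\al_3\chi_1 .
\end{gather*}
Then $\E\chi_1(Z)=1$ and $\E\chi_2(Z)=\E\chi_3(Z)=0$. Let $\Phi$ be given by \eqref{Phi} with $d=3$.
The equality $R_i(s)=K$ holds at most twice per job, so the chain rule applies a.e.
The error will be measured by
\[
\Theta_K(r)=\Big(\frac{\bar r}K\Big)^3+\vartheta_K+\frac{\eps(1+\bar r)+\kappa}K,\qquad
\vartheta_K=K^{-3}\,\E[Z^2(Z\w K)^2].
\]
This function is nondecreasing in $r$ and bounded by a constant.

\begin{lemma}\label{lem-cor}
i. One has $|\Phi(x,r,s)-\phi(x,s)|\le C\eps(1+\bar r)q$. A jump of $\Phi_i$ from level $x$ has size at most
$C\eps(1+Z)q$, where $Z$ is the requirement drawn at that time, if any.

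\noindent ii. For a.e.\ $s$ and $r\ne K$,
\[
\calL_i\Phi=\beta_i\phi'(x,s)+\eps(a+\bar\mu\al_3)\phi'''(x,s)+\calE_i,\qquad
|\calE_i|\le
\begin{cases}C\eps^{-1}\Theta_K(r)\,q,&x>0,\\ C\tau^{-1/2}q,&x=0.\end{cases}
\]
\end{lemma}

\begin{proof}
The $m_j$ are bounded below, $m_2\le C$, and $|\al_3|\le Cm_3\le CK$. Together with \eqref{ker}, this gives
\begin{equation}\label{size}
|\chi_j|\le C\bar rK^{j-1}\ \ (1\le j\le3),\qquad
\sup_{|x'-x|\le3\eps}\eps^{j-1}|\partial^j\phi(x',s)|\le CK^{1-j}q\ \ (1\le j\le5).
\end{equation}
Part i follows from \eqref{size} and \eqref{Phi}. Part ii at $x=0$ follows from $\phi'(0,s)=\phi'''(0,s)=0$ and
the bound on $\phi''$.

Let $x>0$ and write $\Theta=\Theta_K(r)$. We claim that
\begin{gather}
|1-\chi_1'|\le C\Theta,\qquad\Big|\chi_1-\chi_2'-\frac a{\bar\mu}\Big|\le CK\Theta,\qquad
\Big|\chi_2-\frac a{\bar\mu}\chi_1-\chi_3'-\al_3\Big|\le CK^2\Theta,\label{c1}\\
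1+|\al_3|+\sum_{j=1}^3|\chi_j|\le CK^3\Theta,\qquad|\partial_K\chi_j|\le CK^{j-1}\Theta\ \ (1\le j\le3).\label{c2}
\end{gather}
If $r>K$, then $\Theta\ge1$ and $\chi_j'=0$, so \eqref{c1} follows from \eqref{size}. If $r<K$, the three expressions in
\eqref{c1} equal
\[
1-\frac1{m_1},\qquad r\Big(\frac1{m_1}-1\Big)+\frac{m_2}{2m_1}-\frac a{\bar\mu},\qquad
(\al_3-2\al_2r)\Big(\frac1{m_1}-1\Big).
\]
Here $1-m_1\le\vartheta_K$, $\E Z^2-m_2\le K\vartheta_K$ and $|a/\bar\mu-\E Z^2/2|\le C\kappa$, which proves \eqref{c1}.
The first expression in \eqref{c2} is at most $C(1+\bar r^3+m_3^2)$, and
\[
1+m_3^2\le1+m_2m_4\le Cm_4\le CK^3\vartheta_K .
\]
The second bound in \eqref{c2} follows from $\partial_K\bar r=1_{\{r>K\}}\le\Theta$ and
$\partial_Km_j=jK^{j-1}\PP(Z>K)\le jK^{j-2}\vartheta_K$.

Call a term negligible if it is $O(\eps^{-1}\Theta q)$, and go through \eqref{gen}. By \eqref{size},
$\beta_iD\Phi-\beta_i\phi'(x,s)=O((1+\bar r)q/K)$ is negligible. Next, $\mu\eps^jD^j\phi=O(\eps^{-1}K^{1-j}q)$.
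So by \eqref{c1} and \eqref{c2}, the terms $j=1$ and $j=4$ of the sum are negligible, and the term $j=2$ is $aD^2\phi$ plus a negligible
term. Further,
\[
\partial_s\Phi=-a\sum_{j=0}^3\eps^j\chi_jD^j\phi''-\frac1{2\eps^2K}\sum_{j=1}^3\eps^j\,\partial_K\chi_j\,D^j\phi ,
\]
with $\phi$ evaluated at $x-\eps$. By \eqref{size} and \eqref{c2}, the second sum and the terms $j=2,3$ of the first are negligible.
Apart from $\beta_i\phi'(x,s)$, what remains of $\calL_i\Phi$ is
\[
a(D^2\phi-\phi'')+\eps\bar\mu\Big(\chi_2-\frac a{\bar\mu}\chi_1-\chi_3'\Big)D^3\phi+\eps a\chi_1(D^3\phi-D\phi''),
\]
again at $x-\eps$. By \eqref{c1}, the large bracket may be replaced by $\al_3$. By Taylor's formula and \eqref{size}, each of
$D^2\phi-\phi''$, $\eps D^3\phi$ and $\eps D\phi''$ equals $\eps\phi'''(x,s)+O(\eps^{-1}K^{-3}q)$.
The resulting errors are negligible by \eqref{c2}.
\end{proof}

\subsection{The error over a unit time interval}

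Fix $L\ge4$. For $k\ge1$ define
\begin{gather*}
Q=\sup_{s\in\T}\bE(1+X(s)\w L)^6,\qquad\om_k(x)=1\w\frac{(1+x\w L)^2}{k^2},\\
\|f\|_k=\int|f(x)|\,\om_k(x)\,e^{-(x-L)^+}dx .
\end{gather*}
Both $\om_k$ and $(1+x\w L)^6$ are weights. The bounds \eqref{conv} apply to them and to $\om_ke^{-(x-L)^+}$. Also put
\[
e_k=\E\big[(1+Z)\,\om_k(\eps Z)\,\big(\Delta+\eps(Z\w\eps^{-1})^2\big)\big],\qquad
\varrho(t_0)=\eps\,\bE[(R(0)-\mu t_0)^+\w\mu].
\]
Then $e_k\ge\Delta k^{-2}$. Since $\sum_k\om_k(x)\le C(1+x)$ and $(1+\eps Z)(Z\w\eps^{-1})\le2Z$,
\begin{equation}\label{sum}
\sum_ke_k\le C\Delta\,\E(1+Z)^2+C\,\E[(1+Z)Z(1\w\eps Z)]\le C\Delta .
\end{equation}

\begin{lemma}\label{lem-step}
Let $\tilde v$ be the solution of the PDE started at time $t_0$ from $\xi^n_{t_0}$. For $t\in[t_0,t_0+1]\cap\T$,
\[
d(t):=\E\|V(\cdot,t)-\tilde v(\cdot,t)\|_k\le C\big(Qe_k+\varrho(t_0)\big),
\]
where $C$ does not depend on $k$, $L$ or $t_0$.
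\end{lemma}

\begin{proof}
Let $\tilde\xi_s$ be the law with tail function $\tilde v(\cdot,s)$, and let $\bar\Phi=n^{-1}\sum_i\Phi_i$.
Average Lemma \ref{lem-mart} over $i$, use Lemma \ref{lem-cor}.ii and \eqref{flux}, and subtract the integral of \eqref{weak}.
This gives $V(y,t)-\tilde v(y,t)=\sum_{j=1}^5f_j(y)$, where
\begin{align*}
f_1&=[V(y,t)-\bar\Phi(t)]-[\tilde v(y,t)-\lan\phi(\cdot,t),\tilde\xi_t\ran]+[\bar\Phi(t_0)-\lan\phi(\cdot,t_0),\xi^n_{t_0}\ran],\\
f_2&=\int_{t_0}^t\!\int\phi''\,(F^n(V)-F(\tilde v))\,dx\,ds,\qquad
f_3=\int_{t_0}^t\eps(a+\bar\mu\al_3)\lan\phi''',\xi^n_s\ran\,ds,\\
f_4&=\frac1n\sum_i\int_{t_0}^t\calE_i\,ds,\qquad f_5=\frac1n\sum_iM_i(t).
\end{align*}
We use \eqref{ker} and \eqref{conv} to integrate in $y$ throughout. By the definition of $Q$ and \eqref{move},
\begin{equation}\label{mom}
\bE\om_k(X(s))+\E\|V(\cdot,s)\|_k+\E\lan\om_k,\tilde\xi_s\ran\le CQk^{-2},\qquad s\in[t_0,t].
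\end{equation}
The first term obeys this bound at earlier times as well. Since $k^{-2}=\om_k(0)$, \eqref{dec} gives, for nondecreasing $f\ge0$,
\begin{equation}\label{dec2}
\bE[\om_k(X(s))f(R(s))I(s)]\le CQ\,\E[(1+Z)\,\om_k(\eps Z)f(Z)].
\end{equation}

\noindent{\it Step 1. Endpoints.}
At $s=t$ we have $K=K_0$ and $\sqrt\tau=\eps K_0$. By \eqref{ker}, Lemma \ref{lem-cor}.i and \eqref{mom}, the first two brackets in $f_1$
have expected norm at most $CK_0\eps Qk^{-2}$. The third has expected norm at most
$C\eps\bE[\om_k(X(t_0))(1+R(t_0)\w\eps^{-1})]$. In the term containing $R$, jobs in service since time $0$ contribute at most $C\varrho(t_0)$, and
the others are covered by \eqref{dec2}. As $\eps z\le\eps+\eps z^2$,
\[
\E\|f_1\|_k\le CK_0Qe_k+C\varrho(t_0).
\]

\noindent{\it Step 2. The interaction term.}
By \eqref{Fn}, $|F^n(V)-F(\tilde v)|\le C|V-\tilde v|+C\Delta V$. So \eqref{mom} gives
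\[
\E\|f_2\|_k\le C\int_{t_0}^t(t-s)^{-1/2}d(s)\,ds+CQe_k .
\]

\noindent{\it Step 3. The third order term.}
Write $\lan\phi''',\xi^n_s\ran=\lan\phi''',\tilde\xi_s\ran+\int\partial^4\phi\,(V-\tilde v)\,dx$, and note that
$\eps|a+\bar\mu\al_3|\le C\eps m_3\le C\Lambda(\eps)$. Lemma \ref{lem-reg}, applied given $\xi^n_{t_0}$ with $w=\om_k$, bounds the
contribution of the first part by
\[
C\Lambda(\eps)Qk^{-2}\int_{t_0}^t(t-s)^{-1/2}(s-t_0)^{-1/2}ds\le CQe_k .
\]
The second part contributes at most $C\int_{t_0}^t\eps m_3\tau^{-3/2}d(s)\,ds$. Changing the variable to $K$,
\[
\E\|f_3\|_k\le CQe_k+C\eta(K_0)\sup_{t_0\le s\le t}d(s),\qquad\eta(K_0)=\int_{K_0}^\iy\E(Z\w K)^3\,\frac{dK}{K^2}.
\]
Because $\eta(0)=\frac32\E Z^2<\iy$, we have $\eta(K_0)\to0$ as $K_0\to\iy$.

\noindent{\it Step 4. The remainder.}
By \eqref{idle}, empty queues contribute to $\E\|f_4\|_k$ at most
\[
Ck^{-2}\int_{t_0}^t(t-s)^{-1/2}\eps(1+s^{-1/2})\,ds\le C\eps k^{-2}.
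\]
A job in service since time $0$ occupies at most $\mu^{-1}[(R_i(0)-\mu t_0)^+\w\mu]$ of the interval $[t_0,t]$. Since $\Theta_K\le C$, such jobs
contribute at most $C\varrho(t_0)$. By \eqref{dec2}, the other jobs contribute at most
\[
CQ\,\E\Big[(1+Z)\,\om_k(\eps Z)\ \eps\int_1^{2/\eps}K\,\Theta_K(Z)\,dK\Big].
\]
Now
\[
\int_0^{2/\eps}K(1\w Z/K)^3dK\le C(Z\w\eps^{-1})^2,\qquad
\eps\int_0^{2/\eps}K\vartheta_K\,dK\le2\Lambda(\eps).
\]
The last term of $\Theta_K$ adds at most $C\eps(1+Z\w\eps^{-1})+2\kappa$ to $\eps\int K\Theta_K(Z)\,dK$. Hence
\[
\E\|f_4\|_k\le CQe_k+C\varrho(t_0).
\]

\noindent{\it Step 5. The martingale.}
Let $w(y)=(1+y\w L)^6$. Then $[(1+y)\om_k(y)e^{-(y-L)^+}]^2\le k^{-4}w(y)$, and $\int(1+y)^{-2}dy=1$.
By Cauchy--Schwarz and Lemmas \ref{lem-mart} and \ref{lem-cor}.i,
\[
(\E\|f_5\|_k)^2\le k^{-4}\int w(y)\,\E f_5(y)^2dy
\le\frac{C\eps^2}{k^4n^2}\sum_i\E\int_{(t_0,t]}\tau^{-1/2}w(X_i(s-))\,dN_i(s).
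\]
Here the factor $(1+Z)^2$ has been averaged out, as each requirement is independent of the past.
Cut $(t_0,t]$ into intervals of length $1/\mu$, starting from $t$. On the $j$-th one, $j\ge0$, we have $\tau\ge\eps^2+j/\mu$.
By \eqref{count}, the right side is at most
\[
\frac{CQ}{k^4n}\sum_{0\le j\le\mu}\eps^2(\eps^2+j/\mu)^{-1/2}\le\frac{CQ}{k^4n}.
\]
As $Q\ge1$, it follows that $\E\|f_5\|_k\le CQe_k$.

\noindent{\it Step 6. Conclusion.}
Fix $K_0$ so that the coefficient $C\eta(K_0)$ in Step 3 is at most $1/3$. This choice does not involve $k$, $L$ or the initial
state, and $K_0\le1/\eps$ for large $n$. We obtain
\[
d(t)\le C(Qe_k+\varrho(t_0))+\frac13\sup_{t_0\le s\le t}d(s)+C\int_{t_0}^t(t-s)^{-1/2}d(s)\,ds .
\]
Choose $\varsigma$ with $C\int_0^\iy u^{-1/2}e^{-\varsigma u}du\le1/3$. Let $d^*$ be the supremum of $e^{-\varsigma(t-t_0)}d(t)$ over
$[t_0,t_0+1]\cap\T$, which is finite because $d\le L+1$. Then $d^*\le C(Qe_k+\varrho(t_0))+\frac23d^*$, and the lemma follows.
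\end{proof}

\subsection{Summing the errors}

\begin{lemma}\label{lem-sum}
For every $L\ge4$, $\ \sup_{t\in\T}\E\,\W(\xi^n_t,\xi_t)\le C(Q\Delta+L^{1-p})$.
\end{lemma}

\begin{proof}
If $\rho<0$, Lemma \ref{lem-tail} gives $v(x,s)\le C/x$, and we take $h$ from Lemma \ref{lem-stab}.ii. If $\rho\ge0$, we take $h=1$,
which satisfies \eqref{h} for $u\le T$. Let $\zeta_0(x)\in[0,1]$ be a smooth cutoff, equal to $1$ on $[0,L]$ and to $0$ on $[L+1,\iy)$, with
derivatives bounded independently of $L$. Fix $t\in\T$ and set
\[
\zeta(x,s)=\zeta_0(x)h(x,t-s),\qquad t_k=(t-k)^+,\qquad d_k=\E\int|V-v|(x,t_k)\,\zeta(x,t_k)\,dx
\]
for $0\le k\le\lceil t\rceil$. For $k\ge1$ and $s\in[t_k,t_{k-1}]$, \eqref{h} gives
\[
\zeta\le C\om_k(x)e^{-(x-L)^+},\qquad\zeta_s+a\zeta_{xx}+J\zeta_x\le C\om_k(L)1_{[L,L+1]}(x).
\]
Let $\tilde v$ be the solution started at time $t_k$ from $\xi^n_{t_k}$. At time $t_{k-1}$, apply Lemma \ref{lem-step} to $V-\tilde v$ and
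Lemma \ref{lem-stab}.i to $\tilde v-v$. This yields
\[
d_{k-1}\le d_k+C(Qe_k+\varrho(t_k))+C\om_k(L)\sup_{s\in[t_k,t_{k-1}]}\big(\E\tilde v(L,s)+v(L,s)\big).
\]
By \eqref{move}, $\E\tilde v(L,s)\le\bP(X(t_k)>L/2)+Ce^{-L}$. Lemma \ref{lem-tail} at level $L/4$ and Markov's inequality then bound the
supremum by $CL^{-1}(L^{1-p}+\Delta)$.

Sum over $k$, using \eqref{sum} and $\sum_k\om_k(L)\le CL$. The intervals $[t_k,t_k+1)$ cover each point at most twice, so
$\sum_k\varrho(t_k)\le2\eps\bE R(0)\le2\Delta$. Also $d_{\lceil t\rceil}\le\E\,\W(\xi^n_0,\xi_0)\le\Delta$. Hence
\[
\E\int_0^L|V-v|(x,t)\,dx\le2d_0\le C(Q\Delta+L^{1-p}).
\]
The expected integral over $(L,\iy)$ is at most $C(L^{1-p}+\Delta)$, by Lemma \ref{lem-tail}.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Proposition \ref{prop1}]
Apply Lemma \ref{lem-stab} with $v_\stat$ in the role of $v$ and $\zeta(x,s)=h(x,t-s)$. It gives
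\[
\W(\xi_t,\xi_\stat)\le2\int h(x,t)\big(\xi_0(x,\iy)+v_\stat(x)\big)dx .
\]
The first claim follows from $h\le C(1+x)/(1+t)$. The second follows from $h\le(Ce^{Cx-ct})^\theta$ with $\theta\in(0,1]$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
In Lemma \ref{lem-sum}, take $L=4\vee\Delta^{-1/5}$ if $p=2$ and $L=4\vee\Delta^{-1/6}$ if $p=7$.
Then $L^{1-p}$ is at most $\Delta^{1/5}$ and $\Delta$, respectively. If $L=4$, then $Q\le5^6$ and we are done.
Otherwise $\Delta\le x^{1-p}$ for $2\le x\le L$, and Lemma \ref{lem-tail} gives $\bP(X(s)>x)\le Cx^{-p}$ for these $x$.
Thus $Q\le C+C\int_2^Lx^{5-p}dx$. For $p=2$ this gives $Q\Delta\le CL^4\Delta=C\Delta^{1/5}$. For $p=7$ it gives $Q\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}.i]
Stability for fixed $n$ is known in much greater generality \cite{Bram}; here it follows quickly from our estimates.
Fix $n$ and a deterministic initial state. By Lemma \ref{lem-tail} and \eqref{ER}, $S(t)=\sum_i(X_i(t)+R_i(t))$ has bounded expectation.
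Given $\eta\in(0,1)$, choose $A$ such that $\PP(S(t)\le A)\ge1-\eta$ for all $t$. There are $T_A<\iy$ and $p_A>0$ such that, from any state
with $S\le A$, the system is empty $T_A$ time units later with probability at least $p_A$. Indeed, it suffices that no job arrives and that
each waiting job has requirement at most $2$.

With probability at least $1-\eta$, $S(jT_A)\le A$ for infinitely many $j$. Since $\eta$ is arbitrary, the conditional Borel--Cantelli lemma
shows that the system empties a.s. We also get $\liminf_t\PP(S(t)=0)>0$. The process regenerates whenever it empties, and a cycle consists of an
exponential empty period and an independent busy period. The cycle length therefore has a density. Its mean is finite, since otherwise the
long run fraction of time spent empty would be zero. A regenerative process with these two properties converges in total variation to a law
that does not depend on the initial delay \cite[\S VI.1]{Asm}. This law is the unique invariant law.

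Now start from the empty state, so that $\xi_0=\delta_0$ and $\iota^n=0$. By Fatou's lemma, Proposition \ref{prop1} and Theorem \ref{th1},
\[
\E\,\W(\xi^n_\iy,\xi_\stat)\le\liminf_{t\to\iy}\E\,\W(\xi^n_t,\xi_\stat)\le C\big(n^{-1/2}+\Lambda(\eps)+\kappa\big).
\]
In the same way, \eqref{ER} gives $\bE R\le C$ under the invariant law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}.ii]
Let the system be stationary, and put
\[
d_\iy=\E\,\W(\xi^n_\iy,\xi_\stat),\qquad d_+=d_\iy+\eps+\kappa+n^{-1}.
\]
Let $z=\E e^{-\eps Z}$, so that $0\le z-1+\eps\le\eps^2\E Z^2/2$. For $x>0$ define
\[
\Psi(x,r)=z^{x/\eps-1}e^{-\eps r},\qquad\Phi(x,r)=\Psi(x,r)+x-\eps+\eps r,
\]
and let $\Psi(0,0)=\Phi(0,0)=1$. Then $\Phi$ matches $z^{x/\eps}+x$. A direct calculation gives, both for $x>0$ and for $x=0$,
\[
\calL_i\Phi=\hat a\Psi+\beta_i\Big(1-\frac{1-z}\eps\Psi\Big),\qquad\hat a=\mu(z-1+\eps).
\]
Up to errors $O(\eps(1+r))$, uniformly in $x$, we have $\Psi=e^{-x}$, $\Phi=e^{-x}+x$ and
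$\calL_i\Phi=\hat ae^{-x}+\beta_i(1-e^{-x})$.

Let $M=n^{-1}\sum_iM_i$, with $t_0=0$. Since $e^{-x}+x$ is $1$-Lipschitz, $\E|\bar\Phi(1)-\bar\Phi(0)|\le Cd_+$.
By \eqref{flux} and \eqref{Fn}, at each time $n^{-1}\sum_i\calL_i\Phi$ is within $Cd_+$, in $L^1(\PP)$, of
\[
\hat a\lan e^{-x},\xi_\stat\ran+\int e^{-x}F(v_\stat)\,dx=(\hat a-a)\lan e^{-x},\xi_\stat\ran ,
\]
where we used $F(v_\stat)=av_\stat'$. Thus $\E|M(1)-(a-\hat a)\lan e^{-x},\xi_\stat\ran|\le Cd_+$. As $\E M(1)=0$,
\begin{equation}\label{low}
|a-\hat a|+\E|M(1)|\le Cd_+ .
\end{equation}

We bound both terms from below. Since $1-u+u^2/2-e^{-u}\ge cu^2(1\w u)$ for $u\ge0$,
\[
a-\hat a\ge\mu\,\E\big[1-\eps Z+\tfrac12\eps^2Z^2-e^{-\eps Z}\big]-C\kappa\ge c\Lambda(\eps)-C\kappa .
\]
Next, let $N$ be the number of dedicated arrivals in $(0,1]$ that join a queue with $X_i>2$. For large $n$, each of them increases $M$ by
$n^{-1}(\eps-(1-z)\Psi)\ge\eps/(2n)$. So the quadratic variation satisfies $[M](1)\ge\eps^2N/(4n^2)$.
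By part i, $\bP(X>2)\to v_\stat(2)>0$, and hence $\E N\ge cn\eps^{-2}$. Since $N$ is dominated by a Poisson variable of mean $n\la^n$, also
$\E N^2\le Cn^2\eps^{-4}$. The Paley--Zygmund inequality gives $\PP([M](1)>c/n)\ge c$.
Burkholder's weak type inequality \cite[Theorem 3.1]{Bur}, which passes to continuous time by refining partitions, states that
$u\,\PP([M](1)>u^2)\le3\,\E|M(1)|$ for $u>0$. Hence $\E|M(1)|\ge cn^{-1/2}$.

By \eqref{low}, we conclude that
\[
n^{-1/2}+\Lambda(\eps)\le C(d_\iy+\eps+\kappa+n^{-1}).
\]
The term $n^{-1}$ is absorbed on the left for large $n$, and $\kappa\le C_0\eps$. Finally, $\xi^n_\iy$ is supported on $\eps\Z$, while $\xi_\stat$ has
a density bounded below on $[0,1]$. Testing against the $1$-Lipschitz function ${\rm dist}(x,\eps\Z)$ gives $d_\iy\ge c\eps$.
The right side is therefore at most $Cd_\iy$.
\end{proof}

\end{document}
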